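\documentclass[aps,preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Spectral moment sum rules of all orders for the inhomogeneous Bose-Hubbard model and their completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We obtain the spectral moment sum rules of every order for the Green's functions and the retarded self-energy of the Bose-Hubbard model with site-dependent and time-dependent parameters. The fourth Green's function moment and the second self-energy moment are evaluated explicitly. We then prove that the sum rules are complete. For repulsive interactions in equilibrium, in any dimension and at any temperature, the greater and lesser moments determine the spectral function uniquely, also in the thermodynamic limit, and an explicit convergent formula sums them to the exact imaginary-time Green's function. A physical spectrum that obeys these sum rules through order $2K$ reproduces that function with an error that is a stretched exponential in $K$, uniformly in the system size. At zero temperature, a bound of the same type holds pointwise for the broadened spectral function. For a chain prepared in its ground state, the retarded moments alone suffice, even under analytic driving.
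\end{abstract}

\maketitle

\section{Introduction}

Repulsive bosons on a lattice are described by the Bose-Hubbard model, which has superfluid, Mott-insulating and glassy phases~\cite{fisher}. Optical lattices have made it a laboratory system~\cite{jaksch,greiner}, in which a trap breaks translational symmetry and the couplings can be varied in time. Its static properties can be computed with high precision, but its spectral functions are much harder to obtain. Quantum Monte Carlo with analytic continuation~\cite{pippan}, the variational cluster approach~\cite{knap} and the density matrix renormalization group~\cite{ejima} give visibly different curves even for a one-dimensional Mott insulator~\cite{ftkk}.

Moment sum rules test such calculations by equating frequency integrals to equal-time averages. They go back to early work on the Fermi-Hubbard model~\cite{harris}, and their lowest orders are known for driven and inhomogeneous fermions~\cite{tf,najafi}. For the Bose-Hubbard model, Freericks, Turkowski, Krishnamurthy and Knap~\cite{ftkk} found the retarded Green's function moments through third order and the self-energy moments through first order. To our knowledge these remain the highest orders available. Those authors noted that their sum rules could not decide which numerical spectrum is the most accurate at a given frequency.

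This raises the question of whether the full sequence of moments fixes the spectrum. For spins and fermions it does, because nested commutators grow at most factorially~\cite{abanin,parker}. Recent work on reconstructing Green's functions from moments assumes uniqueness or a growth law of this kind~\cite{pelz,pinna}, or derives bounds from a given set of moment data~\cite{abbott}. The factorial estimate requires bounded operators, so it is not available for bosons. For the Bose-Hubbard model, moments of the site occupation have been bounded uniformly in the volume, with factorial growth at high temperature~\cite{tong}, and infinite-volume equilibrium states and their dynamics have been constructed~\cite{deuchert}. These results do not give the growth of the frequency moments with their order.

Here we extend the sum rules of Ref.~\cite{ftkk} to all orders, in the same inhomogeneous and nonequilibrium setting, and write out the next order in full. We then show that the $n$th moment is at most $(Dn^\gamma)^n$, with $\gamma<2$ and $D$ independent of the volume. This bound is generally too weak for a Taylor series in time. Together with detailed balance, however, it implies that the sum rules determine the equilibrium spectral function, and it yields error bounds when only finitely many of them are imposed. The proofs need no gap, no translational symmetry, and no expansion in the hopping or the inverse temperature.

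Section~II derives the sum rules and specializes them to the homogeneous Mott insulator. Section~III bounds the growth of the moments, and Sec.~IV proves completeness and the error estimates. Section~V summarizes the results and the remaining questions.

\section{Formalism for moments of arbitrary order}

With $n_i=b_i^\dagger b_i$, the Hamiltonian on a finite lattice is
\begin{equation}
H(t)=\sum_{ij}h_{ij}(t)b_i^\dagger b_j+\frac12\sum_iU_i(t)n_i(n_i-1),\qquad h_{ij}=-t_{ij}-\mu_i\delta_{ij}.
\label{H}
\end{equation}
The hopping matrix is Hermitian with $t_{ii}=0$, so Peierls phases are allowed. The parameters are smooth in time. The initial density matrix commutes with the total particle number, all of whose moments are finite. Operator identities can then be checked in the finite-dimensional sectors of fixed particle number.

We define
\begin{equation}
g^>_{ij}(t_1,t_2)=\langle b_i(t_1)b_j^\dagger(t_2)\rangle,\qquad
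g^<_{ij}(t_1,t_2)=\langle b_j^\dagger(t_2)b_i(t_1)\rangle,
\end{equation}
and $g^R=g^>-g^<$, so that $G^R=-i\theta(t_1-t_2)g^R$. The spectral moments at average time $T$ are the matrices
\begin{equation}
\mu_n^{X}(T)=(i\partial_t)^n g^{X}(T+t/2,T-t/2)\big|_{t=0},\qquad X=R,>,<.
\label{mudef}
\end{equation}
The moments defined in Ref.~\cite{ftkk} through ${\rm Im}\,G^R_{ij}$ are the real parts of the entries of $\mu_n^R$.

Let $\bar n_i=\langle n_i\rangle$, let $V$ be the diagonal matrix with entries $V_i=2U_i\bar n_i$, and put $\Lambda=h+V$. Writing $\Sigma^R=V\delta(t_1-t_2)-i\theta(t_1-t_2)\sigma$ turns the Dyson equation into
\begin{equation}
[i\partial_1-\Lambda(t_1)]g^R(t_1,t_2)=-i\int_{t_2}^{t_1}ds\,\sigma(t_1,s)g^R(s,t_2).
\label{dyson}
\end{equation}
The left side vanishes at $t_1=t_2$. A derivative in $t_2$ gives a Volterra equation of the second kind, so there is a unique smooth solution $\sigma$. The self-energy moments $C^R_n(T)$ are given by Eq.~(\ref{mudef}) with $\sigma$ in place of $g^X$.

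For Schr\"odinger operators $A$ and $B$, which may depend explicitly on time, we set
\begin{equation}
(A|B)=\langle[A,B^\dagger]\rangle_T,\qquad
\mathcal LA=[A,H]+i\partial_TA,\qquad
QA=A-\sum_l(A|b_l)\,b_l ,
\end{equation}
where $\langle\cdot\rangle_T$ is the average in the state at time $T$. The form $(\cdot|\cdot)$ is Hermitian, although not positive. Since $(b_i|b_j)=\delta_{ij}$, we have $(QA|b_j)=0$. Thus $Q$ is a time-dependent version of the projection used in the Mori and irreducible Green's function methods~\cite{mori,kuzemsky}; nonstationary projections appear in Refs.~\cite{meyer,zhu}. The Heisenberg equation gives
\begin{equation}
i\frac{d}{dT}(A|B)=(\mathcal LA|B)-(A|\mathcal LB).
\label{leibniz}
\end{equation}
In terms of the local polynomials $e_i^{(p)}=\mathcal L^pb_i$ and $f_i^{(p)}=(Q\mathcal L)^{p+1}b_i$, the sum rules of all orders are
\begin{align}
\mu^R_{nij}(T)&=\frac1{2^n}\sum_{p=0}^n\binom np\big(e_i^{(p)}\big|e_j^{(n-p)}\big),\label{allG}\\
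C^R_{nij}(T)&=\frac1{2^n}\sum_{p=0}^n\binom np\big(f_i^{(p)}\big|f_j^{(n-p)}\big).\label{allS}
\end{align}
The greater and lesser moments follow from Eq.~(\ref{allG}) on replacing $(A|B)$ by $\langle AB^\dagger\rangle_T$ and $\langle B^\dagger A\rangle_T$, respectively.

Equation~(\ref{allG}) is the Heisenberg equation combined with $\partial_t=(\partial_1-\partial_2)/2$. To prove Eq.~(\ref{allS}), we suppress site indices and let $\sigma_{pp'}(T)$ be the value of $(i\partial_1)^p(-i\partial_2)^{p'}\sigma$ at $t_1=t_2=T$. We claim that
\begin{equation}
\langle[f^{(p)}(t_1),b^\dagger(t_2)]\rangle=-i\int_{t_2}^{t_1}ds\,[(i\partial_1)^p\sigma(t_1,s)]\,g^R(s,t_2).
\label{induct}
\end{equation}
For $p=0$ this is Eq.~(\ref{dyson}), because $f^{(0)}=\mathcal Lb-\Lambda b$. Applying $i\partial_1$ replaces $f^{(p)}$ by $\mathcal Lf^{(p)}$ on the left. On the right it raises $p$ by one and adds the boundary term $\sigma_{p0}(t_1)g^R(t_1,t_2)$. Setting $t_2=t_1$ shows that $\sigma_{p0}=(\mathcal Lf^{(p)}|b)$. Moving the boundary term to the left therefore produces $Q\mathcal Lf^{(p)}$, which proves Eq.~(\ref{induct}) for $p+1$.

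Since $(f^{(p)}|b)=0$ at all times, Eq.~(\ref{leibniz}) gives $\sigma_{p0}=(f^{(p)}|\mathcal Lb)=(f^{(p)}|f^{(0)})$. The chain rule gives $\sigma_{p,p'+1}=\sigma_{p+1,p'}-i\,d\sigma_{pp'}/dT$, and by Eq.~(\ref{leibniz}) the matrices $(f^{(p)}|f^{(p')})$ obey the same recursion. The two therefore agree for all $p$ and $p'$, and Eq.~(\ref{allS}) follows.

We now evaluate the first new order. A dot denotes $d/dT$, and ${\rm Re}$ denotes the Hermitian part of a matrix or operator. By Eq.~(\ref{leibniz}), raising the left superscript minus raising the right one amounts to $i\,d/dT$. The square of the mean of these two operations thus equals raising both superscripts, minus $\frac14d^2/dT^2$. Hence
\begin{gather}
C_1^R={\rm Re}(f^{(1)}|f^{(0)}),\qquad C_2^R=(f^{(1)}|f^{(1)})-\tfrac14\ddot C_0^R,\label{reduce}\\
\mu_2^R=(e^{(1)}|e^{(1)}),\quad
\mu_3^R={\rm Re}(e^{(2)}|e^{(1)})-\tfrac14\ddot\mu_1^R,\quad
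\mu_4^R=(e^{(2)}|e^{(2)})-\tfrac12\ddot\mu_2^R .
\end{gather}
We insert $e^{(1)}=\Lambda b+f^{(0)}$ and $e^{(2)}=(\Lambda^2+C_0^R+i\dot\Lambda)b+\Lambda f^{(0)}+f^{(1)}$, and use $(f^{(1)}|f^{(0)})=C_1^R+\frac i2\dot C_0^R$. This yields $\mu_0^R=1$, $\mu_1^R=\Lambda$, $\mu_2^R=\Lambda^2+C_0^R$, and
\begin{align}
\mu_3^R={}&\Lambda^3+\{\Lambda,C_0^R\}+C_1^R+\tfrac i2[\dot\Lambda,\Lambda]-\tfrac14\ddot\Lambda,\label{mu3}\\
\mu_4^R={}&(\mu_2^R)^2+\Lambda C_0^R\Lambda+\{\Lambda,C_1^R\}+C_2^R\nonumber\\
&+i[\dot\Lambda,\mu_2^R]+\tfrac i2[\dot C_0^R,\Lambda]-\tfrac12\{\Lambda,\ddot\Lambda\}-\tfrac14\ddot C_0^R .\label{mu4}
\end{align}

For the self-energy moments we introduce
\begin{gather}
\xi_i=\sum_lt_{il}b_l,\qquad s_{ij}=\sum_lt_{il}t_{lj},\qquad J_i=2n_i\xi_i-\xi_i^\dagger b_i^2,\nonumber\\
\kappa_i=i\dot U_i-U_i(\mu_i+V_i),\qquad X_i=(U_i^2n_i^2+\kappa_in_i)b_i-U_iJ_i .
\end{gather}
From $f_i^{(0)}=(U_in_i-V_i)b_i$ one finds $\mathcal Lf^{(0)}=X-(Vh+i\dot V)b$. Because $(\mathcal Lf^{(0)}|b)=C_0^R$, it follows that
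\begin{equation}
f^{(1)}=X-Mb,\qquad M=(X|b)=C_0^R+Vh+i\dot V .
\end{equation}
The on-site commutators are $[n^pb,b^\dagger n^{p'}]=P_{p+p'}(n)$, where $P_m(n)=(n+1)n^m-n(n-1)^m$. In particular,
\begin{equation}
P_2=3n^2-n,\qquad P_3=4n^3-3n^2+n,\qquad P_4=5n^4-6n^3+4n^2-n .
\end{equation}
The remaining commutators follow from $[\xi_i,b_j^\dagger]=[b_i,\xi_j^\dagger]=t_{ij}$ and $[\xi_i,\xi_j^\dagger]=s_{ij}$. For $i\ne j$ they are
\begin{align}
[J_i,b_i^\dagger n_i^m]={}&2b_i^\dagger n_i^m\xi_i-\xi_i^\dagger[(n_i+2)(n_i+1)^m-n_i(n_i-1)^m]b_i,\\
[J_i,b_j^\dagger n_j^m]={}&2t_{ij}n_iP_m(n_j)+t_{ji}b_j^{\dagger2}[(n_j+1)^m-n_j^m]b_i^2,\\
[J_i,J_i^\dagger]={}&s_{ii}(3n_i^2+n_i)+(4n_i+2)\xi_i^\dagger\xi_i-4(b_i^{\dagger2}\xi_i^2+\xi_i^{\dagger2}b_i^2),\\
[J_i,J_j^\dagger]={}&4s_{ij}n_in_j-s_{ji}b_j^{\dagger2}b_i^2+4t_{ij}^2b_i^\dagger b_j+2t_{ji}(\xi_j^\dagger b_j^\dagger b_i^2+b_j^{\dagger2}b_i\xi_i)\nonumber\\
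&+4t_{ij}(n_jb_i^\dagger\xi_i-\xi_i^\dagger b_in_j-n_ib_j^\dagger\xi_j+\xi_j^\dagger b_jn_i).
\end{align}
The two lowest moments are then $C^R_{0ij}=\delta_{ij}[U_i^2\langle P_2(n_i)\rangle-V_i^2]$ and
\begin{align}
C^R_{1ii}&=U_i^3\langle P_3(n_i)\rangle-(\mu_i+2V_i)C^R_{0ii}-V_i^3+2U_i^2\,{\rm Re}\langle n_ib_i^\dagger\xi_i\rangle,\nonumber\\
C^R_{1ij}&=-U_iU_j\big[4t_{ij}(\langle n_in_j\rangle-\bar n_i\bar n_j)+t_{ji}\langle b_j^{\dagger2}b_i^2\rangle\big].\label{C1}
\end{align}
The new self-energy sum rule, which also completes Eq.~(\ref{mu4}), is
\begin{equation}
C_2^R=S-MM^\dagger-\tfrac14\ddot C_0^R ,
\label{C2}
\end{equation}
where $S=(X|X)$ has the entries
\begin{align}
S_{ii}={}&\big\langle U_i^4P_4(n_i)+2U_i^2({\rm Re}\,\kappa_i)P_3(n_i)+|\kappa_i|^2P_2(n_i)\big\rangle+U_i^2\langle[J_i,J_i^\dagger]\rangle\nonumber\\
&+4U_i\,{\rm Re}\big\langle\xi_i^\dagger[U_i^2(2n_i^2+2n_i+1)+\kappa_i^*(2n_i+1)-\kappa_in_i]b_i\big\rangle,\\
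S_{ij}={}&U_iU_j\langle[J_i,J_j^\dagger]\rangle-\chi_{ij}-\chi_{ji}^*,\\
\chi_{ij}={}&U_i\big\langle2t_{ij}n_i[U_j^2P_2(n_j)+2\kappa_j^*n_j]+t_{ji}b_j^{\dagger2}[U_j^2(2n_j+1)+\kappa_j^*]b_i^2\big\rangle .
\end{align}

For a homogeneous system in equilibrium, Eq.~(\ref{C1}) agrees with Ref.~\cite{ftkk}. Out of equilibrium, Eqs.~(\ref{mu3}) and (\ref{C1}) differ from the preprint version of that work in the terms generated by time derivatives. In particular, its $C^R_{1ii}$ contains $-\frac12\ddot U_i\bar n_i$, whereas Eq.~(\ref{C1}) contains no time derivative. An isolated site with exactly $\bar n$ bosons decides the matter. For constant parameters its self-energy is $2U\bar n-U^2\bar n(\bar n+1)/(\omega+\mu+U)$. Removing $\mu$ by a phase and using $\int U\,dt$ as the time variable gives, for the driven site,
\begin{equation}
\sigma(t_1,t_2)=-\bar n(\bar n+1)U(t_1)U(t_2)\exp\Big[i\int_{t_2}^{t_1}(U+\mu)\,ds\Big].
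\end{equation}
The first moment of this function has no $\ddot U$ term, and its first and second moments agree with Eqs.~(\ref{C1}) and (\ref{C2}).

In homogeneous equilibrium all of the matrices are diagonal in momentum. With $\Lambda_{\bf k}=\epsilon_{\bf k}-\mu+2U\bar n$,
\begin{equation}
\mu^R_{4\bf k}=\Lambda_{\bf k}^4+3\Lambda_{\bf k}^2C_0^R+(C_0^R)^2+2\Lambda_{\bf k}C^R_{1\bf k}+C^R_{2\bf k}.
\end{equation}
For a Mott insulator on a hypercubic lattice with hopping $t$ and $Z$ neighbors, the averages can be expanded in $t/U$. The first-order correction to the product state is $(t/U)\sum b_i^\dagger b_j$ acting on it, summed over ordered pairs of neighbors. To leading order, the occupations $\bar n\pm1$ then each have probability $Z\bar n(\bar n+1)t^2/U^2$. For a polynomial $y$ one also has $\langle\xi_i^\dagger y(n_i)b_i\rangle=Z\bar n(\bar n+1)[y(\bar n-1)+y(\bar n)]t^2/U$. Inserting these gives
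\begin{align}
\frac{C^R_{2\bf k}}{\bar n(\bar n+1)}={}&-U^2(U+\mu)^2\nonumber\\
&+Zt^2\big[6(U+\mu)^2-4(2\bar n+1)U(U+\mu)+27U^2\big]+O(t^3).
\end{align}
This is the only perturbative formula in the paper, and nothing below depends on it.

\section{Growth of the moments}

We now make the following assumptions. The lattice is a finite connected graph, and hopping connects neighbors only. Each site has at most $Z$ neighbors, and at most $vR^d$ sites lie within distance $R\ge1$ of it, with $d\ge1$. Energy units are chosen so that $|t_{ij}|,|\mu_i|,|U_i|\le1$ at all times.

At time zero the system is in grand canonical equilibrium for a Hamiltonian $H_0$ of this form with $U_i\ge u>0$, at inverse temperature $0<\beta\le\infty$. For $\beta=\infty$ this means any mixture of ground states of $H_0$ in Fock space, each with definite particle number. A quench at time zero is allowed. At the observation time $T\ge0$, the $l$th time derivative of each parameter is bounded by $l!\,\delta^{-l}$ for some $\delta>0$, as holds for constant or uniformly analytic parameters.

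Set $q=1$ for $\beta=\infty$ and $q=2$ for $\beta<\infty$, and write $\|O\|^2=\langle O^\dagger O\rangle_T$. We will show that, for all $n\ge1$ and $X=R,>,<$,
\begin{equation}
\|e_i^{(n)}\|,\ \ \|e_i^{(n)\dagger}\|,\ \ |\mu^X_{nij}(T)|\ \le\ (Dn^\gamma)^n,\qquad \gamma=2-\frac2{d+q}.
\label{growth}
\end{equation}
The constant $D$ may change from line to line. It depends only on $Z,v,d,u,\beta,\delta$ and an upper bound for $T$, and never on the number of sites. Note that $1\le\gamma<2$. The frequency generated by $n$ commutators is limited by the square of the occupation that $n$ hops can build up. Since bosons must be fetched from ever larger distances, that occupation is smaller than $n$ by a power.

\emph{Local stability.} In any Gibbs state, $g^{\gtrless}_{ii}=\int e^{-i\omega t}d\nu^{\gtrless}(\omega)$ with positive measures related by $d\nu^>=e^{\beta\omega}d\nu^<$. Since $\beta\omega\le e^{\beta\omega}-1$, the first lesser sum rule obeys the correlation inequality (compare Ref.~\cite{fannes})
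\begin{equation}
\mu^<_{1ii}=U_i\langle n_i^2-n_i\rangle-\mu_i\bar n_i-\langle b_i^\dagger\xi_i\rangle\le\frac{\mu^R_{0ii}}\beta=\frac1\beta .
\end{equation}
Take numbers $0\le r_i\le1$ and put $\Theta=\frac u4\sum_ir_in_i^2$. For $0\le\lambda\le1$, the Hamiltonian $H_0-\lambda\Theta$ has the form (\ref{H}) with $u/2\le U_i\le1$ and $|\mu_i|\le2$. Let $x^2=\max_i\langle n_i^2\rangle$ in its Gibbs state. At the maximizing site, the inequality gives $ux^2/2\le1/\beta+(Z+3)x$. Thus $x\le D$, with a constant that can be taken independent of $\beta$ for $\beta\ge1$. Integrating the derivative of the free energy over $\lambda$ gives
\begin{equation}
{\rm Tr}\,e^{-\beta(H_0-\Theta)}\le e^{\beta D\sum_ir_i}\,{\rm Tr}\,e^{-\beta H_0},\qquad
H_0-E_0\ge\Theta-D\sum_ir_i .
\label{stable}
\end{equation}
Here $E_0$ is the ground-state energy, and the second inequality is the limit $\beta\to\infty$ of the first.

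\emph{Exponential averages.} Let $a_i>0$ satisfy $a_i\le2a_j$ for all neighbors $i,j$, and define
\begin{equation}
w_i=\ln(1+a_i),\quad r_i=\frac{a_i}{1+a_i},\quad W=\sum_iw_in_i,\quad N_r=\sum_ir_in_i .
\end{equation}
We next prove that
\begin{equation}
\ln\langle e^W\rangle_T\le D\sum_i(w_i+w_i^q).
\label{expo}
\end{equation}
The tool is conjugation by exponential weights~\cite{combes}; related weights control boson transport in Refs.~\cite{schuch,faupin}. For neighbors,
\begin{equation}
2\sinh\frac{|w_i-w_j|}2=\frac{|a_i-a_j|}{\sqrt{(1+a_i)(1+a_j)}}\le\sqrt{r_ir_j},
\end{equation}
and hence also $\cosh(w_i-w_j)-1\le\sqrt{r_ir_j}$. Conjugation by $e^{sW}$ multiplies $b_i^\dagger b_j$ by $e^{s(w_i-w_j)}$ and leaves on-site terms unchanged. A Hermitian hopping operator with amplitudes at most $\sqrt{r_ir_j}$ lies between $-ZN_r$ and $ZN_r$. Therefore, for $0\le s\le1$,
\begin{equation}
{\rm Re}\,(e^{sW}He^{-sW})\ge H-ZN_r,\qquad
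i\big(e^{-W/2}He^{W/2}-e^{W/2}He^{-W/2}\big)\le ZN_r .
\label{conj}
\end{equation}

Consider first a ground state $\psi$ at time zero. The normalized vector $\phi\propto e^{W/2}\psi$ is an eigenvector of $e^{W/2}H_0e^{-W/2}$ with eigenvalue $E_0$. Thus $\langle H_0-E_0\rangle_\phi\le Z\langle N_r\rangle_\phi$. Since $\Theta\ge(Z+1)N_r-D\sum_ir_i$, Eq.~(\ref{stable}) gives $\langle N_r\rangle_\phi\le D\sum_ir_i$. Now replace $a_i$ by $\lambda a_i$, so that $\lambda\partial_\lambda w_i=r_i$. The last inequality becomes $\partial_\lambda\ln\langle e^W\rangle_\psi\le D\,\partial_\lambda\sum_iw_i$. Integration from $0$ to $1$ gives Eq.~(\ref{expo}) with $q=1$.

For a Gibbs state at time zero, the operator $\Pi(s)=e^{sW}e^{-s\beta H_0}$ solves $\Pi'=\mathcal K\Pi$ with $\mathcal K(s)=W-\beta e^{sW}H_0e^{-sW}$. Equation~(\ref{conj}) and completion of a square give
\begin{equation}
{\rm Re}\,\mathcal K(s)\le-\beta(H_0-\Theta)+\sum_i\frac{(w_i+\beta Zr_i)^2}{\beta ur_i}.
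\label{ReK}
\end{equation}
The last sum is at most $D\sum_i(w_i+w_i^2)$, because $w_i/(1+w_i)\le r_i\le w_i$. In a sector of fixed particle number, $\Pi(1)$ is the limit of a product of $L$ factors, each a unitary matrix times $e^{{\rm Re}\,\mathcal K(l/L)/L}$. H\"older's inequality for traces then gives ${\rm Tr}\,\Pi(1)\le\max_s{\rm Tr}\,e^{{\rm Re}\,\mathcal K(s)}$ in that sector. We insert Eq.~(\ref{ReK}), using the monotonicity of ${\rm Tr}\exp$, sum over the sectors, and apply Eq.~(\ref{stable}). This is Eq.~(\ref{expo}) with $q=2$.

To reach time $T$, use the weights $e^{Z(T-t)}a_i$ at time $t$. Then $\partial_tW=-ZN_r$, and the second inequality in Eq.~(\ref{conj}) shows that $\langle e^{W(t)}\rangle_t$ does not increase. Since $\ln(1+e^{ZT}a_i)\le e^{ZT}w_i$, Eq.~(\ref{expo}) holds at time $T$.

\emph{Occupations that can be reached by hopping.} Fix a nonempty set $Y$ of sites and positive integers $R_j$ for $j\in Y$. Choose $a_i=\max_{j\in Y}2^{R_j-{\rm dist}(i,j)}$, and call the resulting operator $W_R$. For a single center $j$, the weight $w_i$ is at most $R_j+1$ within distance $R_j$, and at most $2^{-l}$ at distance $R_j+l$. Bounding the maximum over centers by the sum in Eq.~(\ref{expo}) gives
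\begin{equation}
\ln\langle e^{W_R}\rangle_T\le D_1\sum_{j\in Y}R_j^{d+q}
\end{equation}
for a fixed constant $D_1$. In particular, the average of any fixed local polynomial is bounded uniformly in the volume.

For a configuration $m$ of occupation numbers, define
\begin{equation}
\Phi_Y(m)=\max\Big\{0,\ \sup_R\Big[W_R(m)-(D_1+1)\sum_{j\in Y}R_j^{d+q}\Big]\Big\},
\end{equation}
and regard $\Phi_Y$ also as a diagonal operator. Replacing the supremum by a sum shows that
\begin{equation}
\langle e^{\Phi_Y}\rangle_T\le1+\Big(\sum_{R\ge1}e^{-R}\Big)^{|Y|}\le2 .
\label{Phi}
\end{equation}
One hop changes $\Phi_Y$ by at most $\ln2$, and removing a boson cannot increase it.

Next use $w_j\ge R_j\ln2$ and choose $R_j=1+\lfloor(\varepsilon m_j)^{1/(d+q-1)}\rfloor$. Since $1+1/(d+q-1)=2/\gamma$,
\begin{equation}
\Phi_Y(m)\ge\varepsilon^{1/(d+q-1)}\big[\ln2-2^{d+q}(D_1+1)\varepsilon\big]\sum_{j\in Y}m_j^{2/\gamma}-2^{d+q}(D_1+1)|Y| .
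\end{equation}
For small fixed $\varepsilon$ the bracket is positive. Because $2/\gamma\le2$, it follows that $\sum_{j\in Y}m_j^2\le D[\Phi_Y(m)+|Y|]^\gamma$.

Suppose now that $|Y|\le k+1$ with $k\ge1$. Let $m'$ arise from $m$ by at most $2k$ hops, one removal and one addition. Apply the last bound to $m'$ with the added boson omitted, for which $\Phi_Y\le\Phi_Y(m)+2k$, and then restore that boson. The result is
\begin{equation}
\sum_{j\in Y}(m_j'^2+1)\le D[\Phi_Y(m)+k]^\gamma .
\label{reach}
\end{equation}

\emph{Nested commutators.} Let $O=[\cdots[b_i,H_1],\ldots,H_k]$, where each $H_l$ has the form (\ref{H}) with parameters bounded by one. Expand each $H_l$ into on-site terms and single hops. A sequence of terms contributes only if each term touches $i$ or a site touched by an earlier term. The sites touched, together with $i$, then form a connected set $Y$ with $|Y|\le k+1$. Grouping the sequences by this set gives $O=\sum_YO_Y$. There are at most $D^k$ such sets, since each is the range of a walk from $i$ with at most $2k$ steps.

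In the occupation basis, the moduli of the entries of $O_Y$ are bounded by the entries of a sum of $2^k$ products. Each product consists of $b_i$ and $k$ copies of $\sum_{j\in Y}n_j^2+\sum b_j^\dagger b_l$, with the second sum over ordered pairs of neighbors in $Y$. The row and column sums of each factor at a configuration $m'$ are at most $D\sum_{j\in Y}(m_j'^2+1)$. By Eq.~(\ref{reach}), the quantity
\begin{equation}
\Gamma(m)=\big(D[\Phi_Y(m)+k]^\gamma\big)^{k+1}
\end{equation}
therefore bounds the absolute column sum of $O_Y$ at $m$. It also bounds the absolute row sum at every $m'$ with $(O_Y)_{m'm}\ne0$. The Cauchy-Schwarz inequality gives, for any vector $\psi$,
\begin{equation}
\sum_{m'}|(O_Y\psi)_{m'}|^2\le\sum_{m'}\Big(\sum_{m''}|(O_Y)_{m'm''}|\Big)\sum_m|(O_Y)_{m'm}||\psi_m|^2\le\sum_m\Gamma(m)^2|\psi_m|^2 .
\end{equation}
Hence $\|O_Y\|^2\le\langle\Gamma^2\rangle_T$. We use $y^s\le s^se^y$ with $y=\Phi_Y+k$ and $s=\gamma(2k+2)$, apply Eq.~(\ref{Phi}), and sum over $Y$. This gives $\|O\|\le(Dk^\gamma)^k$. The same argument applies to $O^\dagger$.

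Finally, $e_i^{(n)}$ is a sum of nested commutators with time derivatives $H^{(l_1)},\ldots,H^{(l_k)}$, where $k+\sum_al_a=n$. Each term has norm at most its weight $(Dn^\gamma)^k\prod_al_a!\,\delta^{-l_a}$. Keep $n$ fixed in this weight while the terms are generated one order at a time. Applying $\mathcal L$ to a term of order $p$ multiplies the total weight by $Dn^\gamma+\sum_a(l_a+1)/\delta=Dn^\gamma+p/\delta$. The final total is at most $(Dn^\gamma+n/\delta)^n$, which proves the first two bounds in Eq.~(\ref{growth}). The third follows from Eq.~(\ref{allG}) and the Cauchy-Schwarz inequality.

\section{Completeness of the sum rules}

We first treat equilibrium, $H=H_0$. Let $B=\sum_i\varphi_i^*b_i$ be a normalized mode with $\langle BB^\dagger\rangle\le\mathcal N$; constants may now also depend on $\mathcal N$. For a mode on one or two sites, such an $\mathcal N$ exists by Sec.~III, and these modes give all $G^R_{ij}$ by polarization. Plane waves are covered whenever their occupation stays bounded.

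Define positive measures by
\begin{equation}
\langle B(t)B^\dagger\rangle=\int e^{-i\omega t}d\nu_+(\omega),\qquad
\langle B^\dagger B(t)\rangle=\int e^{i\omega t}d\nu_-(\omega).
\end{equation}
Their moments are the sum rules $\mu_n^+=\varphi^\dagger\mu_n^>\varphi$ and $\mu_n^-=(-1)^n\varphi^\dagger\mu_n^<\varphi$. The spectral function is the signed measure $dA(\omega)=d\nu_+(\omega)-d\nu_-(-\omega)$, and $G^R(z)=\int dA(\omega)/(z-\omega)$.

We call a positive measure $\nu$ \emph{admissible} if $\int d\nu\le\mathcal N$ and $\int e^{-\beta\omega}d\nu\le\mathcal N$. For $\beta=\infty$, the second condition is replaced by support in $[0,\infty)$. Detailed balance makes both $\nu_\pm$ admissible. They also satisfy
\begin{equation}
\int|\omega|^nd\nu_\pm\le(\Omega n^\gamma)^n,\qquad n\ge1,
\label{abs}
\end{equation}
with $\Omega$ independent of the volume. To see this, note that $\mu^R_{nij}=0$ for ${\rm dist}(i,j)>n$, so $|\varphi^\dagger\mu_n^R\varphi|\le vn^d(Dn^\gamma)^n$. Moreover $\omega\,dA\ge0$, and for $|\omega|\ge1$ both $d\nu_+(\omega)$ and $d\nu_-(-\omega)$ are at most $|dA|/(1-e^{-\beta})$. The left side of Eq.~(\ref{abs}) is thus at most $\mathcal N+\varphi^\dagger\mu^R_{n'}\varphi/(1-e^{-\beta})$, where $n'$ is the odd one of $n$ and $n+1$.

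Form from the sum rules the series
\begin{equation}
F_\pm(x)=\sum_{n=0}^\infty\frac{(-1)^n\mu_n^\pm}{(2n)!}\,x^{2n},
\label{F}
\end{equation}
which converges for every $x$ because $\gamma<2$. Let $\mathcal G_\pm(\tau)=\int e^{-\tau\omega}d\nu_\pm$. Up to the conventional sign, $\mathcal G_+$ is the imaginary-time Green's function, and $\mathcal G_+(\tau)=\mathcal G_-(\beta-\tau)$ for finite $\beta$. The following three statements hold, with constants independent of the volume.

(i) \emph{Each of $\nu_\pm$ is the only positive measure on the real line with its moments, and for $0<\tau<\beta$,}
\begin{equation}
\mathcal G_\pm(\tau)=\frac1{\sqrt{\pi\tau}}\int_0^\infty dx\,e^{-x^2/4\tau}F_\pm(x).
\label{resum}
\end{equation}

(ii) \emph{If admissible measures $\tilde\nu_\pm$ obey the sum rules $\mu_0^\pm,\ldots,\mu_{2K}^\pm$, with $K\ge1$, then for $0<\tau\le\beta/2$ their transforms satisfy}
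\begin{equation}
|\mathcal G_\pm(\tau)-\tilde{\mathcal G}_\pm(\tau)|\le D\Big[e^{-K/2}+\exp\Big(-\frac{K^{2/(d+q)}}{D\tau}\Big)\Big].
\label{errtau}
\end{equation}

(iii) \emph{For $\beta=\infty$ and $z=\omega+i\eta$ with $\eta>0$,}
\begin{equation}
G^R(z)=-\int_0^\infty dx\Big[\frac{e^{-x\sqrt{-z}}}{\sqrt{-z}}F_+(x)+\frac{e^{-x\sqrt z}}{\sqrt z}F_-(x)\Big],
\label{resumz}
\end{equation}
\emph{where the roots have positive real part. Under the hypothesis of} (ii),
\begin{equation}
|G^R(z)-\tilde G^R(z)|\le\frac D\eta\Big[e^{-K}+\exp\Big(-\frac{\eta K^{1/(d+1)}}{D\sqrt{|z|}}\Big)\Big].
\label{errz}
\end{equation}

For finite $\beta$, the two signs in (ii) together cover the whole imaginary-time interval. Since $-{\rm Im}\,G^R(\omega+i\eta)/\pi$ is the spectral function with Lorentzian broadening $\eta$, Eq.~(\ref{errz}) is a pointwise error bound for the curves that are compared in numerical work.

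The proof uses the function $\cos(x\sqrt\omega)$, as in the theory of Stieltjes and semi-analytic vectors~\cite{masson} and the wave representation of the heat kernel~\cite{kannai}. At positive temperature the measures also have weight at negative frequencies, which admissibility controls. We drop the sign label.

Any positive measure with the moments $\mu_n$ obeys $\int|\omega|^nd\nu\le(\mu_0\mu_{2n})^{1/2}$. By Eq.~(\ref{abs}), the cosine series can therefore be integrated term by term, giving $F(x)=\int\cos(x\sqrt\omega)\,d\nu$. For real $\omega$ of either sign,
\begin{equation}
\frac1{\sqrt{\pi\tau}}\int_0^\infty dx\,e^{-x^2/4\tau}\cos(x\sqrt\omega)=e^{-\tau\omega}.
\end{equation}
The cosine is bounded for $\omega\ge0$ and positive for $\omega<0$, so the integrals over $x$ and $\omega$ can be interchanged. Equation~(\ref{resum}) thus holds for every positive measure with these moments. Their Laplace transforms all equal that of the admissible measure $\nu$, which is finite for $0<\tau<\beta$. The measures therefore coincide, proving (i).

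For (ii), let $\omega_-=\max(-\omega,0)$ and $\tilde F(x)=\int\cos(x\sqrt\omega)\,d\tilde\nu$. Admissibility gives $\int e^{\beta\omega_-}d\nu\le2\mathcal N$. Combined with $x\sqrt{\omega_-}\le\beta\omega_-+x^2/4\beta$, it yields
\begin{equation}
|F(x)|\le\int e^{x\sqrt{\omega_-}}\,d\nu\le2\mathcal Ne^{x^2/4\beta},\qquad x\ge0,
\label{large}
\end{equation}
and likewise for $\tilde\nu$. For $\beta=\infty$ this holds with $1/\beta=0$.

By Taylor's theorem, the terms with $n<K$ approximate $\cos(x\sqrt\omega)$ to within $x^{2K}|\omega|^Ke^{x\sqrt{\omega_-}}/(2K)!$. Those terms have the same integral for $\nu$ and $\tilde\nu$. We bound the two remainders by the Cauchy-Schwarz inequality, using the common moment $\mu_{2K}$ and Eq.~(\ref{large}) at $2x$. With $(2K)!\ge(2K/e)^{2K}$, this gives
\begin{equation}
|F(x)-\tilde F(x)|\le2\sqrt{2\mathcal N}\,e^{x^2/2\beta}e^{-K}\quad\text{for}\quad 0\le x\le x_K=\Big[\frac{(2K)^{2-\gamma}}{e^3\Omega}\Big]^{1/2}.
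\label{small}
\end{equation}

Now split the Gaussian transform of $F-\tilde F$ at $x_K$. The inner part contributes at most $De^{-K}$ if $\tau\le\beta/4$, and at most $Dx_Ke^{-K}/\sqrt\beta\le De^{-K/2}$ if $\beta/4<\tau\le\beta/2$. By Eq.~(\ref{large}), the outer part contributes at most $De^{-x_K^2/8\tau}$. Since $2-\gamma=2/(d+q)$, Eq.~(\ref{errtau}) follows.

For (iii), use $\int_0^\infty e^{-\zeta x}\cos(x\sqrt\omega)\,dx=\zeta/(\zeta^2+\omega)$, valid for $\omega\ge0$ and ${\rm Re}\,\zeta>0$. The choices $\zeta=\sqrt{\mp z}$ give Eq.~(\ref{resumz}). Splitting at $x_K$ bounds the error of each term by $D(e^{-K}+e^{-x_K{\rm Re}\,\zeta})/(|\zeta|\,{\rm Re}\,\zeta)$. Because $\eta=2\,{\rm Re}\,\zeta\,|{\rm Im}\,\zeta|\le2|\zeta|\,{\rm Re}\,\zeta$, this proves Eq.~(\ref{errz}).

The same estimates give a direct approximation from $K$ sum rules. Keeping the terms $n<K$ in Eq.~(\ref{F}), and ending the integrals (\ref{resum}) and (\ref{resumz}) at $x_K$, produces errors that obey Eqs.~(\ref{errtau}) and (\ref{errz}). At zero temperature the bounds also apply to the Lanczos continued fractions with $K+1$ levels for particle addition and removal, since these are Gaussian quadratures with nodes in $[0,\infty)$~\cite{akhiezer}.

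These results pass to the thermodynamic limit. Take growing lattices, with fixed constants in the assumptions, along which each $\mu_n^\pm$ converges. For a local mode this happens whenever the local parameters and equal-time averages converge, and by Eq.~(\ref{abs}) it always happens along a subsequence. Equation~(\ref{abs}) makes the measures tight and every power of $\omega$ uniformly integrable. Each weak limit point therefore has the limiting moments and obeys Eq.~(\ref{abs}). It is admissible by Fatou's lemma. Nothing else was used in proving (i)--(iii), so they hold for the limit point. By (i) that point is unique, and the measures converge. The same argument shows that positive trial measures obeying more and more of the sum rules converge weakly to $\nu_\pm$. Their broadened spectra then converge pointwise at every temperature.

We close with $d=1$ and $\beta=\infty$, where $\gamma=1$ and neither equilibrium nor the lesser moments are needed. Suppose the derivative bounds of Sec.~III hold throughout a bounded time interval $I$. The Cauchy-Schwarz inequality and Eq.~(\ref{growth}) give, for $t_1,t_2\in I$,
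\begin{equation}
|\partial_1^p\partial_2^{p'}g^R_{ij}(t_1,t_2)|=\big|\langle[e_i^{(p)}(t_1),e_j^{(p')\dagger}(t_2)]\rangle\big|\le D^{p+p'+1}p!\,p'!\,.
\end{equation}
Hence $g^R$ is analytic in a complex neighborhood of $I\times I$ whose size does not depend on the chain length. By Montel's theorem the same is true of every infinite-length limit. For $T\pm t/2\in I$,
\begin{equation}
G^R_{ij}(T,t)=-i\theta(t)\sum_{n=0}^\infty\mu^R_{nij}(T)\frac{(-it)^n}{n!},\qquad|t|<1/D .
\end{equation}
Analytic continuation then determines $G^R(T,t)$ for all such $t$ from the retarded sum rules at the single average time $T$. In equilibrium, $I$ can be the whole time axis. This includes the one-dimensional Mott insulator used as a benchmark in Ref.~\cite{ftkk}.

\section{Conclusions}

Equations~(\ref{allG}) and (\ref{allS}) give all spectral moments of the Green's functions and the retarded self-energy of the driven, inhomogeneous Bose-Hubbard model. Equations~(\ref{mu4}) and (\ref{C2}) add one explicit order to each of the known retarded sequences. In equilibrium the sum rules contain the entire spectral function, in all phases of the repulsive model. Finitely many of them already fix the imaginary-time Green's function, and at zero temperature the broadened spectrum, with an error that decreases at a volume-independent rate.

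Some questions remain. We have not shown that the exponent $\gamma$ is optimal, and the constants have not been optimized for use at low order. The error bounds assume exact moments, so statistical errors in the equal-time averages need a separate analysis. For $d\ge2$ or at positive temperature, our proof uses the greater and lesser moments and requires equilibrium. Whether the retarded moments alone suffice in those cases, and whether completeness survives driving there, are left open.

\end{document}
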